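\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb, times}
\usepackage[colorlinks, citecolor=black, linkcolor=black,
urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Transfinite diameter and Fekete points for non-convex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For polynomials whose exponents lie in the dilates of a convex body, the
transfinite diameter exists and the Fekete points have a limiting distribution.
We prove that both facts remain true, on every convex compact set of $\C^d$ not
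contained in a complex hyperplane, when it is the complement of the body of
exponents that is convex. This includes the $\ell^p$ degrees with $0<p<1$. These
spaces do not form a graded algebra, and we replace the product of polynomials
by the convolution of the measures that annihilate them.
\end{abstract}
\maketitle

\section{Introduction}

Given a compact set $C\subset\R_+^d=[0,\infty)^d$ and an integer $n\ge1$, let
$A_n=nC\cap\Z^d$, let $N=N_n$ be its cardinality and let
\[
\Poly(nC)=\operatorname{span}\{z^\alpha:\alpha\in A_n\}.
\]
The simplex $\Sigma=\{s\in\R^d_+:s_1+\dots+s_d\le 1\}$ gives the usual notion of
degree. If $K\subset\C^d$ is compact, a system of points
$z_1,\dots,z_N\in K$ where
\[
|\Delta(z_1,\dots,z_N)|=|\det(z_j^\alpha)_{\alpha\in A_n,\,1\le j\le N}|
\]
is as large as possible is a system of Fekete points for $\Poly(nC)$. There are
two basic questions about them. The first is whether the $C$-transfinite
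diameter
\begin{equation}\label{diam}
\delta_C(K)=\lim_{n\to\infty}\Bigl(\max_{K^N}|\Delta|\Bigr)^{1/l_n},\qquad
l_n=\sum_{\alpha\in A_n}|\alpha|,
\end{equation}
exists. The second is whether the measures $\frac1N\sum_j\delta_{z_j}$ converge.

For $C=\Sigma$ the first question was answered by Zaharjuta \cite{Zah75}, and
the second by Berman, Boucksom and Witt Nystr\"om \cite{BB10,BBW11}, the limit
being the pluripotential equilibrium measure $\mu_K$. Bayraktar, Bloom and
Levenberg \cite{BBL18} developed the corresponding theory for convex bodies $C$.
All these works depend on the inclusion
\begin{equation}\label{product}
\Poly(nC)\cdot\Poly(mC)\subset\Poly((n+m)C),
\end{equation}
which fails if $C$ is not convex. The main non-convex examples are
\[
C_p=\{s\in\R_+^d:s_1^p+\dots+s_d^p\le1\},\qquad 0<p<1.
\]
They are common in high dimensional approximation, where they are known as
hyperbolic truncations, see \cite{BS11}. Levenberg and Wielonsky
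\cite{LWa,LWb} began the study of non-convex bodies, and they showed that
\eqref{diam} exists for many of them when $K$ is invariant under the rotations
of each coordinate. In that case the monomials are orthogonal. Products of
planar sets can also be handled, by a reduction to one variable. To our
knowledge both questions were open outside these two situations, in particular
for $C_p$ on the disc or the triangle of $\R^2$.

We answer both questions when $K$ is convex and $C$ has convex complement. We do
not settle the case of an arbitrary compact set $K$, nor that of an arbitrary
body $C$. Our argument takes place in the dual space. Since $K$ is convex,
suitably rescaled convolutions of measures on $K$ are again measures on $K$.
Since the complement of $C$ is convex, the annihilators of the spaces
$\Poly(nC)$ are stable under this operation. This is the substitute for
\eqref{product}. It works only with convex weights, so it does not provide the
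two-sided variations of the weight that are used in \cite{BBW11}. We make up for
this with a bound on second differences, which shows that variations on one side
are enough.

\subsection{Coconvex bodies and extremal measures}

\begin{definition}
A nonempty compact set $C\subset\R^d_+$ is a coconvex body if it is the closure
of its interior and $\Gamma=\R^d_+\setminus C$ is convex.
\end{definition}

The sets $C_p$, $0<p\le1$, are coconvex, and so are their images under positive
diagonal matrices and finite unions of those. If $a\in\Gamma$ and $v\in\R_+^d$,
then $a+tv\in\Gamma$ for all large $t$, and by convexity $a+v\in\Gamma$. Hence a
coconvex body is a \emph{lower set}: if $0\le s'\le s$ coordinatewise and
$s\in C$, then $s'\in C$. Its boundary has measure zero, so
\[
N_n\sim n^d\vol(C),\qquad l_n\sim n^{d+1}\int_C(s_1+\dots+s_d)\,ds.
\]

From now on $C$ is a coconvex body and $K\subset\C^d$ is a convex compact set
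which is not contained in a complex affine hyperplane. Any convex body of $\R^d$
or of $\C^d$ is an example. A weight is a continuous function $Q:K\to\R$, and we
put
\[
W_n(Q)=\max_{z_1,\dots,z_N\in K}|\Delta(z_1,\dots,z_N)|\,e^{-n\sum_jQ(z_j)},
\qquad E_n(Q)=\frac{\log W_n(Q)}{nN}.
\]
For a probability measure $\sigma$ on $K$ we consider the Gram determinant
\begin{equation}\label{gram}
G_n(\sigma,Q)=\det\Bigl(\int z^\alpha\bar z^{\gamma}e^{-2nQ}d\sigma
\Bigr)_{\alpha,\gamma\in A_n}
=\frac1{N!}\int_{K^N}|\Delta|^2e^{-2n\sum_jQ(z_j)}d\sigma^{\otimes N}.
\end{equation}
It is at most $W_n(Q)^2$. If it is not zero, we take an orthonormal basis
$p_1,\dots,p_N$ of $\Poly(nC)$ in $L^2(e^{-2nQ}\sigma)$, and we call the
probability measure
\[
\beta_n(\sigma)=\frac1N\sum_{j=1}^N|p_j|^2e^{-2nQ}\sigma
\]
the Bergman measure of $\sigma$.

\begin{definition}
A sequence of probability measures $\sigma_n$ on $K$ is asymptotically extremal
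for $Q$ if
\[
\varepsilon_n:=E_n(Q)-\frac{\log G_n(\sigma_n,Q)}{2nN}\longrightarrow0 .
\]
\end{definition}

If $\sigma_n$ is the normalized counting measure of a system of weighted Fekete
points, that is, of points where $W_n(Q)$ is attained, then
$G_n(\sigma_n,Q)=N^{-N}W_n(Q)^2$. Thus $\sigma_n$ is asymptotically extremal.
Moreover $\beta_n(\sigma_n)=\sigma_n$, because the Lagrange polynomials are
orthogonal. Our main result is the following.

\begin{theorem}\label{main}
Let $Q$ be a convex weight.
\begin{enumerate}
\item[(a)] The limit $E(Q)=\lim_nE_n(Q)$ exists and is finite. In particular the
transfinite diameter \eqref{diam} exists and is positive.
\item[(b)] There is a probability measure $\mu_{C,K,Q}$ on $K$ such that
$\beta_n(\sigma_n)\to\mu_{C,K,Q}$ vaguely for every asymptotically extremal
sequence $\sigma_n$. In particular, for any choice of weighted Fekete points,
\[
\frac1N\sum_{j=1}^N\delta_{z_j}\longrightarrow\mu_{C,K,Q}.
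\]
\end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec2}, together with a formula for $E(Q)$.
Section~\ref{sec3} contains the proof of (b) and some properties of the limit
measure.

\section{Determinants, moments, convolutions}\label{sec2}

We start with two lemmas which are abstract forms of the two steps of
Zaharjuta's argument \cite{Zah75}, see also \cite{WN14}.

\begin{lemma}\label{triang}
Let $B$ be the closed unit ball of a norm on $\C^L$. Let $D(B)$ be the maximum of
$|\det(b^1,\dots,b^L)|$ over $b^1,\dots,b^L\in B$, and let
\[
\tau_j=\max\{|b_j|:b\in B,\ b_1=\dots=b_{j-1}=0\}.
\]
Then $\prod_j\tau_j\le D(B)\le L!\,\prod_j\tau_j$.
\end{lemma}

\begin{proof}
The vectors where the $\tau_j$ are attained form a triangular matrix, and this
gives the first inequality. The functional $b\mapsto b_j$ has norm $\tau_j$ on
the subspace $b_1=\dots=b_{j-1}=0$. By the Hahn-Banach theorem there are numbers
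$c_{ji}$ such that $|b_j+\sum_{i<j}c_{ji}b_i|\le\tau_j$ on $B$. The corresponding
row operations do not change the determinant, and after them the entries of the
$j$-th row are bounded by $\tau_j$.
\end{proof}

\begin{lemma}\label{super}
Let $\Omega\subset\R^d$ be a bounded convex set with nonempty interior. Suppose
that $f_n(\alpha)$ is defined for $n\ge1$ and $\alpha\in n\Omega\cap\Z^d$, and
that
\[
|f_n(\alpha)|\le\kappa n,\qquad
f_{n+m}(\alpha+\gamma)\ge f_n(\alpha)+f_m(\gamma).
\]
Then for every interior point $s$ of $\Omega$ the quotient $f_n(\alpha)/n$ has a
limit $f(s)$ as $n\to\infty$ and $\alpha/n\to s$, and
\[
\frac1{n^{d+1}}\sum_{\alpha\in n\Omega\cap\Z^d}f_n(\alpha)\longrightarrow
\int_\Omega f(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $f(s)$ be the upper limit, and take $r>0$ such that $\Omega$ contains the
closed Euclidean ball of center $s$ and radius $r$. Given $0<\eta<1$, we fix $m$
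and $\gamma$ with $\|\gamma/m-s\|<\eta r/2$ and $f_m(\gamma)\ge m(f(s)-\eta)$.
Let $n$ be large and $\|\alpha/n-s\|<\eta r/2$. Put
\[
k=\lfloor(1-\eta)n/m\rfloor,\qquad n'=n-km,\qquad \alpha'=\alpha-k\gamma.
\]
Then $\eta n\le n'\le\eta n+m$ and
\[
\|\alpha'-n's\|\le\|\alpha-ns\|+k\|\gamma-ms\|\le\eta rn\le rn',
\]
so $\alpha'\in n'\Omega\cap\Z^d$. Therefore
\[
f_n(\alpha)\ge kf_m(\gamma)+f_{n'}(\alpha')\ge km(f(s)-\eta)-\kappa n'.
\]
The lower limit of $f_n(\alpha)/n$ is thus at least
$(1-\eta)(f(s)-\eta)-\kappa\eta$, and we let $\eta\to0$.

For the last assertion, consider the function equal to $f_n(\alpha)/n$ on the
cube $(\alpha+[0,1)^d)/n$ for each $\alpha\in n\Omega\cap\Z^d$, and equal to zero
elsewhere. These functions are uniformly bounded and supported in a fixed ball.
They tend to $f$ in the interior of $\Omega$ and to zero outside its closure.
Since $\partial\Omega$ has measure zero, dominated convergence applies.
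\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(a)]
We fix an integer $M\ge2$ with $C\subset(M-1)\Sigma$. As is done for
multiplicities of ideals in \cite{KK14}, we regard $C$ as the difference of two
convex sets,
\[
\Omega=M\Sigma\qquad\text{and}\qquad \Omega'=M\Sigma\cap\Gamma.
\]
Let $S_n=n\Omega\cap\Z^d$ and $S_n'=n\Omega'\cap\Z^d=S_n\setminus A_n$.

For a complex measure $\mu$ on $K$ we write
\[
\|\mu\|_n=\int_Ke^{nQ}\,d|\mu|,\qquad \mu_\alpha=\int_Kz^\alpha\,d\mu,
\]
and we consider the set of moments
\[
B_n=\{(\mu_\alpha)_{\alpha\in S_n}:\|\mu\|_n\le1\}\subset\C^{S_n}.
\]
It is compact, convex and circled. Let us see that it contains multiples of the
coordinate vectors $e_\alpha$. The set $K$ contains $d+1$ points which are
affinely independent over $\C$, so by convexity it contains the image of
$[-1,1]^d$ under an invertible complex affine map. Bernstein's growth inequality
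in each variable, followed by the Cauchy estimates, shows that the coefficients
of a polynomial $p$ of degree at most $Mn$ are bounded by
$e^{\kappa n}\sup_K|p|$. Here and below $\kappa$ denotes constants independent of
$n$. By the Hahn-Banach theorem each coefficient is represented by a measure on
$K$ of total variation at most $e^{\kappa n}$. Since $Q$ is bounded we get, with
a larger $\kappa$,
\begin{equation}\label{inner}
e^{-\kappa n}e_\alpha\in B_n,\qquad\alpha\in S_n.
\end{equation}
In particular $B_n$ is the unit ball of a norm.

Let $\pi B_n$ be the projection of $B_n$ on $\C^{A_n}$. For measures
$\mu^1,\dots,\mu^N$ on $K$ we have
\[
\det(\mu^j_\alpha)_{\alpha\in A_n,\,j\le N}
=\int_{K^N}\Delta(z_1,\dots,z_N)\,d\mu^1(z_1)\cdots d\mu^N(z_N).
\]
The modulus of this integral is at most $W_n(Q)\prod_j\|\mu^j\|_n$, with equality
for point masses at weighted Fekete points. Hence
\begin{equation}\label{proj}
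D(\pi B_n)=W_n(Q).
\end{equation}

Let $\prec$ be the graded lexicographic order. It is compatible with addition,
and all the predecessors of an element of $S_n$ belong to $S_n$. We define
\begin{align*}
\tau_n(\alpha)&=\max\{|\mu_\alpha|:\|\mu\|_n\le1,\ \mu_\gamma=0\text{ if }
\gamma\prec\alpha\},&&\alpha\in S_n,\\
\tau'_n(\alpha)&=\max\{|\mu_\alpha|:\|\mu\|_n\le1,\ \mu_\gamma=0\text{ if }
\gamma\prec\alpha\text{ or }\gamma\in A_n\},&&\alpha\in S'_n.
\end{align*}
We apply Lemma~\ref{triang} to $B_n$ with two different orderings of the
coordinates. With the order $\prec$ the numbers in the lemma are the
$\tau_n(\alpha)$. In the second ordering we list first $A_n$, and then $S_n'$ in
the order $\prec$. The first $N$ numbers are then those that the lemma attaches
to $\pi B_n$, and the others are the $\tau_n'(\alpha)$. We compare the two
estimates of $D(B_n)$, apply the lemma to $\pi B_n$ and use \eqref{proj}. Since
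$\log((\#S_n)!)=O(n^d\log n)$, the result is
\begin{equation}\label{quotient}
\log W_n(Q)=\sum_{\alpha\in S_n}\log\tau_n(\alpha)
-\sum_{\alpha\in S_n'}\log\tau_n'(\alpha)+O(n^d\log n).
\end{equation}

To treat the two sums we use the Laplace transform
\[
F_{n,\mu}(\zeta)=\int_Ke^{n(z_1\zeta_1+\dots+z_d\zeta_d)}\,d\mu(z)
=\sum_\alpha\frac{n^{|\alpha|}}{\alpha!}\,\mu_\alpha\,\zeta^\alpha,
\]
where $z_1,\dots,z_d$ now stand for the coordinates of $z$, and we normalize
accordingly:
\[
c_n(\alpha)=\frac{n^{|\alpha|}}{\alpha!}\tau_n(\alpha),\qquad
c'_n(\alpha)=\frac{n^{|\alpha|}}{\alpha!}\tau'_n(\alpha).
\]
Thus $c_n(\alpha)$ is the largest modulus of the coefficient of $\zeta^\alpha$ in
a function $F_{n,\mu}$ with $\|\mu\|_n\le1$ which has no terms before
$\zeta^\alpha$. For $c_n'(\alpha)$ we require in addition that all the exponents
that appear in $F_{n,\mu}$ lie in $n\Gamma$. We claim that
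\begin{equation}\label{mult}
c_{n+m}(\alpha+\gamma)\ge c_n(\alpha)c_m(\gamma),\qquad
c'_{n+m}(\alpha+\gamma)\ge c'_n(\alpha)c'_m(\gamma)
\end{equation}
whenever the right hand sides are defined.

Given measures $\mu$ and $\nu$ on $K$, let $\lambda$ be the image of
$\mu\otimes\nu$ under the map
\[
(z,w)\longmapsto\frac{nz+mw}{n+m}.
\]
It is a measure on $K$ because $K$ is convex. Because $Q$ is convex,
\[
\|\lambda\|_{n+m}\le\iint e^{nQ(z)+mQ(w)}\,d|\mu|(z)\,d|\nu|(w)
=\|\mu\|_n\|\nu\|_m ,
\]
and by construction
\[
F_{n+m,\lambda}=F_{n,\mu}\,F_{m,\nu}.
\]
If the first terms of the two factors are $a\zeta^\alpha$ and $b\zeta^\gamma$,
the first term of the product is $ab\,\zeta^{\alpha+\gamma}$. This proves the
first inequality in \eqref{mult}. If the exponents of the factors lie in
$n\Gamma$ and $m\Gamma$, those of the product lie in $n\Gamma+m\Gamma$, which
equals $(n+m)\Gamma$ because $\Gamma$ is convex. This proves the second one.

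If $\|\mu\|_n\le1$ then $|F_{n,\mu}|\le e^{\kappa n}$ on the unit polydisc, so
$c_n$ and $c_n'$ are at most $e^{\kappa n}$. They are also at least
$e^{-\kappa n}$, by \eqref{inner} and the inequality
$n^{|\alpha|}/\alpha!\ge M^{-Mn}$, valid for $|\alpha|\le Mn$. Hence
Lemma~\ref{super} applies to $\log c_n$ on $\Omega$ and to $\log c'_n$ on
$\Omega'$. Let $f_Q$ and $g_Q$ be the respective limit functions. We rewrite
\eqref{quotient} as
\[
\log W_n(Q)=\sum_{\alpha\in S_n}\log c_n(\alpha)
-\sum_{\alpha\in S_n'}\log c'_n(\alpha)
+\sum_{\alpha\in A_n}\log\frac{\alpha!}{n^{|\alpha|}}+O(n^d\log n),
\]
divide by $nN$ and use Stirling's formula in the last sum. It follows that
$E_n(Q)$ converges to
\begin{equation}\label{formula}
E(Q)=\frac1{\vol(C)}\Bigl(\int_\Omega f_Q\,ds-\int_{\Omega'}g_Q\,ds
+\int_C\sum_{i=1}^d s_i(\log s_i-1)\,ds\Bigr).
\end{equation}
The quotient $l_n/(nN)$ has a positive limit, so the case $Q=0$ gives
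\eqref{diam}.
\end{proof}

\section{Distribution of the Fekete points}\label{sec3}

We can now control $E_n(Q+t\varphi)$ for convex $\varphi$ and $t>0$. The next
lemma gives the information that we need for $t<0$. It rests on the fact that
multiplication by a coordinate almost preserves $\Poly(nC)$. In one variable this
is the usual way to bound the variance of a linear statistic of an orthogonal
polynomial ensemble, see for instance \cite{BD14}.

\begin{lemma}\label{second}
There is a constant $A$, depending only on $C$ and $K$, such that for every
weight $Q$, every $\varphi:K\to\R$ with Lipschitz constant $L$ and every $n\ge1$,
\[
E_n(Q+\varphi)+E_n(Q-\varphi)-2E_n(Q)\le AL^2+\frac2n .
\]
\end{lemma}

\begin{proof}
Let $Y\subset K$ be the union of a system of Fekete points for the weight
$Q+\varphi$ and one for $Q-\varphi$, so that $\#Y\le2N$. For $s\in\R$ consider the
matrix
\[
U_s=\bigl(y^\alpha e^{-n(Q(y)+s\varphi(y))}\bigr)_{y\in Y,\ \alpha\in A_n},
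\]
which has rank $N$, and let $h(s)=\log\det(U_s^*U_s)$. By the Cauchy-Binet
formula $e^{h(s)}$ is the sum of the squared moduli of the minors of order $N$ of
$U_s$, and there are at most $4^N$ of them. Hence
\begin{equation}\label{binet}
h(\pm1)\ge2nN\,E_n(Q\pm\varphi),\qquad h(0)\le2nN\,E_n(Q)+N\log4 .
\end{equation}

Let $P=U_s(U_s^*U_s)^{-1}U_s^*$ be the orthogonal projection of $\C^Y$ onto the
range of $U_s$. We identify functions on $Y$ with diagonal matrices. From
$U_s'=-n\varphi U_s$ we get
\[
h'(s)=-2n\tr(P\varphi),\qquad
P'=-n\bigl((I-P)\varphi P+P\varphi(I-P)\bigr),
\]
and therefore, in terms of the Hilbert-Schmidt norm,
\[
h''(s)=4n^2\|(I-P)\varphi P\|_{\HS}^2=2n^2\|[P,\varphi]\|_{\HS}^2 .
\]
For any function $u$ on $Y$ we have
$\|[P,u]\|_{\HS}^2=\sum_{x,y\in Y}|P_{xy}|^2|u(x)-u(y)|^2$. So, if $Z_i$ denotes
the $i$-th coordinate function,
\[
\|[P,\varphi]\|^2_{\HS}\le L^2\sum_{i=1}^d\|[P,Z_i]\|_{\HS}^2 .
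\]
The commutator $[P,Z_i]$ is the difference of the blocks $PZ_i(I-P)$ and
$(I-P)Z_iP$. Both have squared Hilbert-Schmidt norm
$\tr(P|Z_i|^2)-\|PZ_iP\|_{\HS}^2$, and thus
\[
\|[P,Z_i]\|_{\HS}^2=2\|(I-P)Z_iP\|_{\HS}^2 .
\]

Let $\alpha^{+}$ be obtained from $\alpha$ by adding one to its $i$-th
coordinate. If $\alpha^+\in A_n$, then $Z_i$ sends the column of $U_s$ of index
$\alpha$ to another column. Since $C$ is a lower set, each line parallel to the
$i$-th axis contains at most one $\alpha\in A_n$ with $\alpha^+\notin A_n$. Hence
$(I-P)Z_iP$ has rank at most $(Mn+1)^{d-1}$. Its operator norm is at most
$R=\max_{z\in K}\|z\|$. Altogether
\[
h''(s)\le4dR^2L^2n^2(Mn+1)^{d-1}\le2nN\cdot AL^2
\]
for a suitable $A$, because $N$ is comparable to $n^d$. It remains to combine the
inequality $h(1)+h(-1)-2h(0)\le\sup h''$ with \eqref{binet}.
\end{proof}

\subsection{Convergence of the measures}

\begin{proof}[Proof of Theorem~\ref{main}\,(b)]
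Let $\sigma_n$ be asymptotically extremal, write $\beta_n=\beta_n(\sigma_n)$, and
let $\varphi$ be a convex function on $K$ with Lipschitz constant $L$. The
function $t\mapsto\log G_n(\sigma_n,Q+t\varphi)$ is convex, by the integral
formula in \eqref{gram} and H\"older's inequality. Computing the determinant in
the orthonormal basis, we see that its derivative at $t=0$ is
$-2nN\int\varphi\,d\beta_n$. Since $G_n\le W_n^2$, it follows that
\begin{equation}\label{tangent}
E_n(Q+t\varphi)\ge E_n(Q)-\varepsilon_n-t\int\varphi\,d\beta_n,\qquad t\in\R .
\end{equation}
Fix $t>0$. We use \eqref{tangent} at $t$ and at $-t$, and then
Lemma~\ref{second} for the function $t\varphi$:
\begin{align*}
E_n(Q)-E_n(Q+t\varphi)-\varepsilon_n\le t\int\varphi\,d\beta_n
&\le E_n(Q-t\varphi)-E_n(Q)+\varepsilon_n\\
&\le E_n(Q)-E_n(Q+t\varphi)+AL^2t^2+\frac2n+\varepsilon_n .
\end{align*}
Only the convex weights $Q$ and $Q+t\varphi$ appear at the two ends. By part (a),
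\[
\frac{E(Q)-E(Q+t\varphi)}t\le\liminf_{n\to\infty}\int\varphi\,d\beta_n
\le\limsup_{n\to\infty}\int\varphi\,d\beta_n
\le\frac{E(Q)-E(Q+t\varphi)}t+AL^2t .
\]
Letting $t\to0^+$ we conclude that the two limits
\begin{equation}\label{deriv}
\lim_{n\to\infty}\int\varphi\,d\beta_n
=\lim_{t\to0^+}\frac{E(Q)-E(Q+t\varphi)}t
\end{equation}
exist and are equal. The right hand side does not depend on the sequence
$\sigma_n$.

A real smooth function on $\C^d$ becomes convex on $K$ after adding a large
multiple of $\|z\|^2$. Hence the convex Lipschitz functions span a dense subspace
of the continuous functions on $K$, and \eqref{deriv} shows that the probability
measures $\beta_n$ converge vaguely to a measure that depends only on $C$, $K$
and $Q$.
\end{proof}

\subsection{The limit measure}

From now on $Q=0$, and we write $\mu_{C,K}$ for the limit. Suppose that
\begin{equation}\label{bm}
\sup_K|p|\le M_n\|p\|_{L^2(\sigma_n)}\quad\text{for all }p\in\Poly(nC),
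\qquad\text{with }M_n^{1/n}\to1 .
\end{equation}
In an orthonormal basis we have
$W_n(0)^2/G_n(\sigma_n,0)=\max|\det(p_i(z_j))|^2\le(N!)^2M_n^{2N}$, so $\sigma_n$
is asymptotically extremal. By Markov's inequality for convex bodies,
\eqref{bm} holds, with $M_n$ of polynomial growth, when $\sigma_n$ is the
normalized Lebesgue measure of $K$ in its real affine hull.

For a fixed measure the function $\sum_j|p_j|^2$ increases with the space, and
$\mu_{\Sigma,K}$ is the equilibrium measure $\mu_K$ by \cite{BBW11}. Therefore, if
$a\Sigma\subset C\subset b\Sigma$,
\[
\frac{a^d}{d!\,\vol(C)}\,\mu_K\le\mu_{C,K}\le\frac{b^d}{d!\,\vol(C)}\,\mu_K .
\]

The two measures are different in general. Let $K$ be the unit ball of $\C^d$ and
let $\sigma=\mu_K$ be the normalized surface measure, which satisfies
\eqref{bm}. The monomials are orthogonal. For large $|\alpha|$ the measure
$|z^\alpha|^2\sigma$, once normalized, concentrates near the torus
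$|z_i|^2=\alpha_i/|\alpha|$, $1\le i\le d$. Averaging over $A_n$ we find that
$\mu_{C_p,K}$ is proportional to
\[
\bigl(|z_1|^{2p}+\dots+|z_d|^{2p}\bigr)^{-d/p}\,d\sigma .
\]

For real sets the density of $\mu_{C,K}$ is a pointwise limit. Let $K\subset\R^d$
be a convex body and let
\[
k_n(x)=\max\Bigl\{|p(x)|^2:p\in\Poly(nC),\ \int_K|p|^2\,dy=1\Bigr\}
\]
be the reciprocal of the Christoffel function. For the total degree this function
is studied in \cite{KL13}. We shall multiply by a peaked polynomial at the cost of
a small fraction of the degree, a device used in \cite{KL13} and, for Fekete
points on the sphere, in \cite{MOC10}.

\begin{theorem}\label{density}
If $K\subset\R^d$ is a convex body, then $k_n/N_n$ converges uniformly on compact
subsets of the interior of $K$ to a positive continuous function $\rho$, and
$d\mu_{C,K}=\rho\,dx$ in the interior of $K$.
\end{theorem}

\begin{proof}
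Put $u_n=k_n/N_n$. By Theorem~\ref{main} and \eqref{bm}, the measures $u_n\,dx$ on
$K$ converge vaguely to $\mu=\mu_{C,K}$.

Fix $0<\theta<1$. We check first that $\theta C$ does not meet $\overline\Gamma$.
Suppose that $s\in C$ and $\theta s\in\overline\Gamma$. All the points of $\R^d_+$
close enough to $s$ are coordinatewise at least $\theta s$, so they belong to
$\overline\Gamma$. This is impossible, because $s$ is a limit of interior points
of $C$. By compactness there is an $\varepsilon>0$ such that
\begin{equation}\label{room}
\theta C+2\varepsilon\Sigma\subset C .
\end{equation}

Let $F$ be a compact subset of $K$ at distance $2r>0$ from $\partial K$, and let
$F'$ be its closed $r$-neighborhood. Let $0<\delta<\min(r,1)$, and let $K_\delta$
be the $\delta$-neighborhood of $K$ in $\R^d$. Put $m=\lfloor\theta n\rfloor$ and
$R=\operatorname{diam}K+1$. For $x\in F'$ take $p\in\Poly(mC)$ with
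$\int_K|p|^2=1$ and $|p(x)|^2=k_m(x)$, and define
\[
q(y)=p(y)\Bigl(1-\frac{\|y-x\|^2}{R^2}\Bigr)^{\lfloor\varepsilon n\rfloor}.
\]
By \eqref{room}, $q\in\Poly(nC)$. All the translates of $q$ belong to this space
too, since $C$ is a lower set.

Markov's inequality bounds $\sup_K|p|$ by $\kappa n^d$. Chebyshev's inequality on
the segments that join a fixed interior point to the boundary then gives
$|p|\le\kappa n^de^{\kappa n\sqrt\delta}$ on $K_\delta$, where $\kappa$ depends
only on $K$ and $C$. Hence
\[
\int_{K_\delta}|q|^2\le1+\vol(K_\delta)\,\kappa^2n^{2d}e^{2\kappa n\sqrt\delta}
\Bigl(1-\frac{r^2}{R^2}\Bigr)^{2\lfloor\varepsilon n\rfloor}.
\]
We choose $\delta$ so small that the right hand side tends to $1$. If
$\|x'-x\|\le\delta$, we test $k_n(x')$ with the polynomial $q(y-x'+x)$. Since
$N_m/N_n\to\theta^d$, we obtain
\begin{equation}\label{shift}
u_n(x')\ge(\theta^d-o(1))\,u_m(x),\qquad x\in F',\ \|x'-x\|\le\delta,
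\end{equation}
with $o(1)$ independent of $x$ and $x'$.

Let $\psi$ be a continuous probability density supported in the ball of center
$0$ and radius $\delta$. By the vague convergence, $\psi*u_n\to\psi*\mu$ uniformly
on $F$. We average \eqref{shift} against $\psi$, once in $x$ and once in $x'$.
Every large integer is of the form $\lfloor\theta n\rfloor$, so uniformly on $F$
\[
\theta^d\,\psi*\mu-o(1)\le u_n\le\theta^{-d}\,\psi*\mu+o(1).
\]
In particular $H=\limsup_n\max_Fu_n$ is finite, $\psi*\mu\le\theta^{-d}H$ on $F$,
and
\[
\limsup_{n,n'\to\infty}\max_F|u_n-u_{n'}|\le(\theta^{-2d}-1)H .
\]
Letting $\theta\to1$ we see that $u_n$ converges uniformly on $F$. The limit
$\rho$ is continuous, and it is the density of $\mu$ in the interior of $K$.

Finally, $\Poly(nC)$ contains the polynomials of degree at most $cn$ in each
variable, for some $c>0$, and $K$ lies in the interior of a cube. The classical
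estimate of the Legendre Christoffel function, applied in each variable on this
cube, gives $k_n\gtrsim n^d$ on $K$. Thus $\rho>0$.
\end{proof}

The Fekete points are hard to compute, and in practice one uses other nodes, or
one uses $D$-optimal designs. The latter are the probability measures $\sigma_n$
that maximize $G_n(\sigma,0)$. They do at least as well as the Fekete points, so
they are asymptotically extremal, and they satisfy $\beta_n(\sigma_n)=\sigma_n$ by
the Kiefer-Wolfowitz theorem, see \cite{BBLW10}. On the other hand, the normalized
counting measure of $N$ interpolation nodes with Lebesgue constant $\Lambda_n$ is
its own Bergman measure, and it satisfies the inequality in \eqref{bm} with
$M_n=\Lambda_n\sqrt N$. So Theorem~\ref{main} has the following consequence.

\begin{corollary}
The $D$-optimal designs for $\Poly(nC)$ on $K$ converge vaguely to $\mu_{C,K}$. So
do the normalized counting measures of any array of interpolation nodes for
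$\Poly(nC)$ in $K$ whose Lebesgue constants satisfy $\Lambda_n^{1/n}\to1$.
\end{corollary}

In particular, whenever $\mu_{C,K}\ne\mu_K$, nodes distributed according to the
equilibrium measure have exponentially large Lebesgue constants for $\Poly(nC)$
along a subsequence.

\end{document}
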